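\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb R}
\def\1{\mathbf{1}}
\def\P{\mathcal{P}}
\def\psum{\sideset{}{'}\sum}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Bounded gaps between primes $p$ with $\Omega(p+2)\leq 15$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are infinitely many pairs of primes $p_1<p_2<p_1+10^5$ for which $p_1+2$ and $p_2+2$ each have at most $15$ prime factors. The earlier bounds, due to Li and Pan, were $3\times10^9$ and $59$. For every $m\geq1$ we also find $m+1$ primes $p$ in infinitely many intervals of length $O(m^3e^{4m})$, each $p+2$ having at most
$$
\frac{4m}{\log 2}+\frac{2\log m}{\log 2}+11
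$$
prime factors.
\end{abstract}
\maketitle

\section{Introduction}

Zhang \cite{Z} proved that the gaps between consecutive primes do not tend to infinity. Maynard \cite{M} and Tao then showed that infinitely many intervals of length $O(m^3e^{4m})$ contain $m+1$ primes; see \cite{P,S,L} for refinements.

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and put
$$
\P_d=\{p\text{ prime}:\ \Omega(p+2)\leq d\}.
$$
By the theorem of J. R. Chen, $\P_2$ is infinite. However, each $\P_d$ has density zero in the primes, and the Maynard--Tao theorem does not apply to it. Li and Pan \cite{LP} nevertheless found $m+1$ elements of $\P_d$ in infinitely many intervals of length $O(m^4e^{8m})$, with $d=(16m+5\log m)/\log2+37$. For $m=1$ they showed that $\P_{59}$ has infinitely many gaps of size at most $3\times10^9$. For sufficiently large $m$, B. Chen \cite{C} obtained the length $O(e^{7.63m})$ with $d=(7.36m+4\log m)/\log 2+21$. As far as we know, the value $59$ has not been improved.

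Our main concern is the least $d$ for which $\P_d$ can be shown to have bounded gaps.

\begin{theorem}\label{mt}
There are infinitely many pairs $p_1,p_2\in\P_{15}$ with
$$
0<p_2-p_1<10^5.
$$
Moreover, for every $m\geq1$ there are infinitely many sets of primes $p_1<\cdots<p_{m+1}$ with $p_{m+1}-p_1=O(m^3e^{4m})$ and
\begin{equation}\label{omega}
\Omega(p_j+2)\leq\frac{4m}{\log 2}+\frac{2\log m}{\log 2}+11\qquad(1\leq j\leq m+1).
\end{equation}
\end{theorem}

For $m=1,2,3$ we thus have $15$, $24$, $31$ prime factors, in place of the values $59$, $88$, $114$ of \cite{LP}.

As in \cite{LP}, we give a prime $p$ the weight $1-\tau(p+2)/T$, where $\tau$ is the divisor function and $T$ is a constant. As in \cite{C}, we bound the sum of $\tau(p+2)$ by lengthening the sieve in the variable attached to $p$. This device is due to Tao; see also \cite{BFM}. The gain comes from three further steps.

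First, we open the divisor function and let the length of the new sieve depend on the size of the divisor (Theorem \ref{tt}). Second, we sieve triples $n+h$, $n+h+2$, $n+h+4$ instead of pairs. The middle member is both the shift of the first and a candidate prime itself, at the price of a factor $3$ in the last. Third, we average the sieve inequality over the size of the simplex, which reduces all the integrals to one-dimensional ones. Laplace transforms of Maynard's integrals also occur in the work of Lewulis \cite{L}, who inverts them numerically. We need no inversion, and our numerical work can be checked on a pocket calculator.

One would like to have bounded gaps in $\P_2$, or at least a bound in (\ref{omega}) independent of $m$. We prove neither. In the closing remark we show that the weights used here cannot give fewer than $(4-o(1))m$ prime factors. Our choices are made with small $m$ in mind, and we do not claim that the coefficient $4/\log 2$ is the best they allow.

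We write $\mu$ and $\phi$ for the functions of M\"obius and Euler, $\1_{\mathbb P}$ for the indicator function of the primes, $\gamma$ for Euler's constant, and $\log_xd=\log d/\log x$. The sum of the coordinates of a vector $t$ is $|t|$. Unless otherwise stated, variables of integration run over $[0,\infty)$.

\section{Maynard's weights against a prime and a divisor function}

Fix distinct integers $h_1,\ldots,h_K$, and let $x\to\infty$. Put
$$
w=\log\log\log x,\qquad W=3\prod_{p\leq w}p,\qquad X=\frac{xW^{K-1}}{(\phi(W)\log x)^K}.
$$
Let $b$ be any residue modulo $W$, and let $\sum'$ denote summation over $x\leq n<2x$ with $n\equiv b\pmod W$. Let $\tau_W(n)$ be the number of divisors of $n$ coprime to $W$.

A \emph{smooth function} on $[0,\infty)^K$ means the restriction of a real, compactly supported smooth function on $\R^K$. Let $\Delta_\rho=\{t\in[0,\infty)^K:|t|\leq\rho\}$. For a smooth $F$ supported on $\Delta_\rho$, define
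$$
f(t)=\int_{t_1}^\infty\!\!\cdots\int_{t_K}^\infty F,\qquad
\Lambda_F(n)=\sum_{\substack{d_l\mid n+h_l\\ (d_l,W)=1}}f(\log_xd_1,\ldots,\log_xd_K)\prod_{l=1}^K\mu(d_l).
$$
Then $f$ is also supported on $\Delta_\rho$. The marginal $M_i=\int F\,dt_i$ is a function of the remaining $K-1$ variables. In this section the implied constants may depend on the $h_l$ and on the fixed smooth functions.

\begin{theorem}\label{tt}
Let $i\neq j$. Let $F$ be smooth, non-increasing in $t_j$, and supported on $\Delta_\rho$ with $\rho<1/4$. Then
$$
\psum\1_{\mathbb P}(n+h_i)\tau_W(n+h_j)\Lambda_F(n)^2
\leq\bigg(8\int M_i^2+\int C(1-4|t|)\,t_j(\partial_jM_i)^2+o(1)\bigg)X,
$$
where the integrals are over $t=(t_l)_{l\neq i}$ and
$$
C(r)=4\log\frac{3+3r}{1+3r}+\frac4{1+3r}.
$$
\end{theorem}

We begin with a lemma. The asymptotic formulas in its first two parts are standard \cite{M,P}, and we recall their proof because we need to modify it. The third part is a version of the divisor sums of \cite{LP,MV} in which the size of the divisor is prescribed.

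\begin{lemma}\label{sums}
Let $F$ be smooth and supported on $\Delta_\rho$, where $\rho<1/2$.

{\rm(i)} We have $\sum'\Lambda_F(n)^2=(\int F^2+o(1))X$. Those $n$ for which some $n+h_j$ is divisible by the square of a prime $p>w$ contribute $o(X)$.

{\rm(ii)} If $\rho<1/4$ and $(b+h_i,W)=1$, then
$$
\psum\1_{\mathbb P}(n+h_i)\Lambda_F(n)^2=\bigg(\int M_i^2+o(1)\bigg)X.
$$

{\rm(iii)} Let $\xi\geq0$ be smooth and supported on $[0,\eta_0]$, and suppose that $F$ vanishes for $t_j>\rho_0$. If $\eta_0+2\rho_0<1$ and $2\rho<\max(1-\eta_0,2/3)$, then
\begin{multline*}
\psum\Lambda_F(n)^2\sum_{\substack{n_1\mid n+h_j\\ (n_1,W)=1}}\xi(\log_xn_1)\\
\leq\bigg(\xi(0)\int F^2+\iint\xi(\eta)\min(t_j,\eta)(\partial_jF)^2\,dt\,d\eta+o(1)\bigg)X.
\end{multline*}
\end{lemma}

\begin{proof}
(i) Expanding the square gives at most $x^{2\rho+o(1)}$ pairs of vectors $(d,d')$. A pair contributes only if the numbers $[d_l,d_l']$ are pairwise coprime. It then confines $n$ to one class modulo $Wq$, where $q=\prod_l[d_l,d_l']\leq x^{2\rho}$ is square-free. This class contains $x/(Wq)+O(1)$ values of $n$.

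Extend $f$ smoothly to $\R^K$ with compact support, and write
$$
f(t)=\int_{\R^K}\widetilde f(u)\prod_le^{-\alpha_lt_l}\,du,\qquad\alpha_l=1+\mathrm iu_l,
$$
with $\widetilde f$ rapidly decreasing. Use $u'$ and $\alpha'_l$ for the second copy of $f$. The main term becomes $x/W$ times the integral against $\widetilde f(u)\widetilde f(u')$ of
\begin{equation}\label{euler}
\prod_{p>w}\bigg(1-\sum_l\frac{A_l}p\bigg),\qquad
A_l=p^{-\alpha_l/\log x}+p^{-\alpha_l'/\log x}-p^{-(\alpha_l+\alpha_l')/\log x}.
\end{equation}
This product is bounded by a power of $\log x$, so we may assume that all $u_l,u_l'$ are at most $\sqrt{\log x}$ in absolute value. For $\operatorname{Re}z\geq1$ and $z\ll\sqrt{\log x}$, the pole of the zeta function gives
\begin{equation}\label{zeta}
\prod_{p>w}\big(1-p^{-1-z/\log x}\big)=(1+o(1))\frac{zW}{\phi(W)\log x}.
\end{equation}
Hence $x/W$ times (\ref{euler}) equals
\begin{equation}\label{kernel}
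(1+o(1))X\prod_l\frac{\alpha_l\alpha_l'}{\alpha_l+\alpha_l'}.
\end{equation}
On $[0,\infty)^K$ we have $F(t)=\int_{\R^K}\widetilde f(u)\prod_l\alpha_le^{-\alpha_lt_l}du$. So the product in (\ref{kernel}) integrates to $\int F^2$, which proves the first assertion.

Let $\delta=1/2-\rho$. For $w<p\leq x^\delta$, the condition $p^2\mid n+h_j$ replaces the factor at $p$ in (\ref{euler}) by $O(p^{-2})$. Such $n$ therefore contribute $O(X/p^2+x^{2\rho+o(1)})$. Only $O(x^{1-\delta})$ values of $n$ have $p^2\mid n+h_j$ for some $p>x^\delta$, and $|\Lambda_F(n)|\leq x^{o(1)}$. The second assertion follows.

(ii) Here $d_i=d_i'=1$. We count the primes modulo $Wq$ by the Bombieri--Vinogradov theorem. The main term is evaluated as in (i), with $K-1$ variables and with $\phi(q)$ in place of $q$.

(iii) The summands are non-negative. We may therefore replace the condition $x\leq n<2x$ by a smooth majorant $\omega((n+h_j)/x)$, where $\omega$ is supported on $[1/2,3]$ and $\int\omega$ is as close to $1$ as we please. For each pair $(d,d')$ we must count the products $n_1n_2=n+h_j$ in a class $c$ modulo $Wq$, where $(c,q)=[d_j,d_j']$.

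Split the sum smoothly into dyadic ranges $n_1\asymp N_1\ll x^{\eta_0}$, and apply Poisson summation in both variables. The frequency $(\nu_1,\nu_2)$ contributes $O(x/q^2)$ times
$$
S(\nu_1,\nu_2)=\sum_{\substack{n_1,n_2\bmod Wq\\ n_1n_2\equiv c,\ (n_1,W)=1}}\exp\bigg(2\pi\mathrm i\,\frac{\nu_1n_1+\nu_2n_2}{Wq}\bigg).
$$
For any fixed $\epsilon>0$, the frequencies outside the range $|\nu_1|\leq x^\epsilon q/N_1$, $|\nu_2|\leq x^{\epsilon-1}qN_1$ are negligible. If $2\rho<1-\eta_0$, this leaves only $\nu_2=0$.

Otherwise $\rho<1/3$. The factor of $S$ at a prime $p\mid q$ is a Kloosterman sum if $p\nmid c$, and is $p\1_{p\mid\nu_1}+p\1_{p\mid\nu_2}-1$ if $p\mid c$. Using Weil's bound, and treating the factor at $W$ trivially, we get
$$
S(\nu_1,\nu_2)\ll x^\epsilon q^{1/2}(\nu_1,q)^{1/2}(\nu_2,q)^{1/2},\qquad
S(0,\nu_2)\ll x^\epsilon(c,q)(\nu_2,q).
$$
The terms with $\nu_2\neq0$ thus contribute $\ll x^{O(\epsilon)}(q^{1/2}+x^{\eta_0}[d_j,d_j']/q)$. Summed over $(d,d')$, this is $\ll x^{O(\epsilon)}(x^{3\rho}+x^{\eta_0+2\rho_0})=o(X)$.

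In the terms with $\nu_2=0$ we undo the Poisson summation in $n_1$ and obtain
$$
\frac{x\int\omega}{W}\sum_{n_1}\frac{\xi(\log_xn_1)}{[n_1,q]},
$$
where $n_1$ is coprime to $W\prod_{l\neq j}d_ld_l'$. Write $\xi(\eta)=\int_\R\widetilde\xi(u_0)e^{-z\eta}du_0$ with $z=1+\mathrm iu_0$. The factor at $p$ in (\ref{euler}) now becomes
$$
1-\sum_l\frac{A_l}p+\frac{1-A_j}{p^{1+z/\log x}}+O(p^{-2}).
$$
By (\ref{zeta}), the effect is to multiply (\ref{kernel}) by
$$
\frac{(z+\alpha_j)(z+\alpha_j')}{z(z+\alpha_j+\alpha_j')}=1+\frac{\alpha_j\alpha_j'}{z(z+\alpha_j+\alpha_j')}.
$$
The term $1$ yields $\xi(0)\int F^2$. The other term yields the double integral in (iii), because
$$
\frac1{z\alpha(z+\alpha)}=\iint\min(t,\eta)e^{-z\eta-\alpha t}\,dt\,d\eta\qquad(\alpha=\alpha_j+\alpha_j').
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tt}]
Write $M=M_i$, and let $t$ denote the variables other than $t_i$. Let $\epsilon>0$ be small, with $1/(2\epsilon)$ an integer. Choose a smooth $\theta$ supported on $[0,1]$ with $\int\theta=1$ and $\int\theta^2\leq1+\epsilon$.

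For $1/4<\varrho<1/2$, let $F_\varrho$ be the function which vanishes for large $t_j$ and satisfies
$$
\partial_jF_\varrho=\frac{\partial_jM(t)}{\varrho-|t|}\,\theta\bigg(\frac{t_i}{\varrho-|t|}\bigg)
$$
(compare \cite{C}). It is smooth, is supported on $\Delta_\varrho$, vanishes for $t_j>\rho$, and has $\int F_\varrho\,dt_i=M$. When $n+h_i$ is prime, only $d_i=1$ occurs in the weights, so that $\Lambda_F(n)=\Lambda_{F_\varrho}(n)$. Furthermore,
\begin{equation}\label{cost}
\int(\partial_jF_\varrho)^2dt_i\leq\frac{(1+\epsilon)(\partial_jM)^2}{\varrho-|t|},\qquad
\int F_\varrho^2\,dt_i\leq\frac{(1+\epsilon)M^2}{\varrho-1/4}.
\end{equation}
The second bound follows from the first by Minkowski's inequality, since $\partial_jM\leq0$.

For $0\leq\nu\leq1+1/(2\epsilon)$, take smooth functions $\xi_\nu\geq0$ on $\R$, supported on $[(\nu-1)\epsilon,(\nu+1)\epsilon]$, whose sum is at most $1$ everywhere and equals $1$ on $[0,1/2+\epsilon]$. Pairing complementary divisors gives
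$$
\tau_W(n+h_j)\leq2\sum_\nu\sum_{\substack{n_1\mid n+h_j\\ (n_1,W)=1}}\xi_\nu(\log_xn_1).
$$
In the $\nu$-th term, replace $F$ by $F_{\varrho_\nu}$, where
$$
\varrho_\nu=\max\bigg(\frac{1-(\nu+2)\epsilon}2,\ \frac13-\epsilon\bigg).
$$
Then drop the primality condition and apply Lemma \ref{sums}(iii) with $\rho_0=\rho$. Use (\ref{cost}) and $\min(t_j,\eta)\leq t_j$, and let $\epsilon\to0$. The term containing $\xi_0(0)=1$ gives $8\int M^2$. In the remaining terms the coefficient of $t_j(\partial_jM)^2$ tends uniformly to
$$
2\int_0^{1/2}\frac{d\eta}{\max((1-\eta)/2,\,1/3)-|t|}=C(1-4|t|),
$$
as required.
\end{proof}

We shall use the bound
\begin{equation}\label{quad}
C(r)\leq8.4-16r(1-r)\qquad(0\leq r\leq1).
\end{equation}
To check it, let $R(r)$ be the right side minus the left. Then $R(0)>0$, and $R>0.05$ at $r=0.1,0.2,\ldots,0.5$. Also $C$ is decreasing and $C''\geq72/(1+3r)^3$. So $R$ is concave on $[0,0.1]$ and increasing on $[0.5,1]$. Between $0.1$ and $0.5$ we have $R''<32$, so $R$ lies at most $32(0.1)^2/8=0.04$ below its linear interpolation at the five points.

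\section{Proof of Theorem \ref{mt}}

\begin{lemma}\label{ad}
For $k\geq2$ there is a set $\mathcal H$ of $k$ positive integers of size $O(k\log^3k)$, all congruent to $11$ or $17$ modulo $18$, such that the numbers $h,h+2,h+4$ $(h\in\mathcal H)$ miss a residue class modulo each prime $p\geq5$. For $k=135$ we may take $\mathcal H\subset[1,99990]$.
\end{lemma}

\begin{proof}
Start with the $2L$ integers up to $18L$ in the two given classes. For each prime $5\leq p\leq3k$ in turn, delete three classes $c,c-2,c-4$ modulo $p$. By averaging over $c$, we can do this while removing a proportion at most $3/p$ of the remaining integers. The number of survivors is at least
$$
2L\prod_{5\leq p\leq3k}\Big(1-\frac3p\Big)\geq2L\cdot0.635\bigg(\frac{3e^{-\gamma}}{\log3k}\Big(1-\frac1{\log^23k}\Big)\bigg)^3.
$$
Here we used the value $\prod_{p\geq5}(1-3/p)(1-1/p)^{-3}=0.6351\ldots$, in which every factor is less than $1$, and the inequality of Rosser and Schoenfeld \cite{RS}
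$$
\prod_{p\leq z}\Big(1-\frac1p\Big)>\frac{e^{-\gamma}}{\log z}\Big(1-\frac1{\log^2z}\Big)\qquad(z>1).
$$
So at least $k$ integers survive for some $L\ll k\log^3k$. For $k=135$ and $L=5555$, more than $140$ survive. Keep $k$ of them. The primes $p>3k$ impose no condition.
\end{proof}

Apply the results of Section 2 to the $K=3k$ shifts $h,h+2,h+4$, which we call shifts of types $1,2,3$. By Lemma \ref{ad} we can choose $b\equiv0\pmod{18}$ with
$$
(b+h,W)=(b+h+2,W)=1,\qquad(b+h+4,W)=3\qquad(h\in\mathcal H).
$$
Since $9\mid W$, we have $\tau(n+h+2i)=i\,\tau_W(n+h+2i)$ for $i=1,2$ whenever $n\equiv b\pmod W$. Consider
\begin{equation}\label{main}
\psum\bigg(\sum_{h\in\mathcal H}\sum_{i=1}^2\1_{\mathbb P}(n+h+2i-2)\Big(1-\frac{\tau(n+h+2i)}T\Big)-m\bigg)\Lambda_F(n)^2.
\end{equation}
Suppose that this exceeds a fixed positive multiple of $X$ for all large $x$. The bracket is at most $2k$. By Lemma \ref{sums}(i), it must be positive for some $n$ at which all $3k$ forms are square-free. Among these forms there are then $m+1$ primes $p$ with
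\begin{equation}\label{goal}
2^{\Omega(p+2)}=\tau(p+2)<T.
\end{equation}

We build $F$ from three decreasing $C^1$ functions, the first of which is Maynard's. For a parameter $N\geq100$, put $\beta=1/(2N)$ and
$$
g_1(y)=\frac1{y+\beta},\qquad
g_2(y)=\begin{cases}N(2-Ny),&y\leq1/N,\\ 1/y,&y\geq1/N,\end{cases}\qquad
g_3(y)=e^{-Ny}.
$$
Define
$$
G_i(v)=\int_0^vg_i,\qquad Z_i=\int g_i(y)^2e^{-y}dy,\qquad Q_{i,l}=\int v^lG_i(v)^2e^{-v}dv.
$$
Let $a_i$ and $\sigma_i^2$ be the mean and variance of the probability density $g_i(y)^2e^{-y}/Z_i$, and put
$$
a=k(a_1+a_2+a_3),\qquad\sigma^2=k(\sigma_1^2+\sigma_2^2+\sigma_3^2).
$$
For $i=1,2$ let $\kappa_i=k/Z_i$, $s_i=a-a_i-a_{i+1}$ and
$$
D_i=\frac12+\frac1{Z_{i+1}}\int y\Big(g_{i+1}'(y)^2+\frac{Z_i}{Q_{i,0}}g_{i+1}(y)^2\Big)e^{-y/2}dy.
$$
Finally, set
\begin{gather*}
I=(a+1)^2+\sigma^2+1,\qquad J=\frac14\sum_{i=1}^2\kappa_i\big((a-a_i)Q_{i,0}+Q_{i,1}\big),\\
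H=\sum_{i=1}^2i\,\kappa_iD_i\big(8.4(s_i^2+\sigma^2)Q_{i,0}+0.8s_iQ_{i,1}+8.4Q_{i,2}\big).
\end{gather*}

\begin{lemma}\label{crit}
Suppose that $s_1,s_2\geq4$ and
\begin{equation}\label{key}
(1-16/T)J>mI+H/T.
\end{equation}
Then there is a smooth $F$ for which {\rm(\ref{main})} exceeds a fixed positive multiple of $X$ for all large $x$.
\end{lemma}

\begin{proof}
Number the variables so that $y_1,y_2,y_3$ belong to the first triple, and let $g_l$ be $g_1$, $g_2$ or $g_3$ according to the type of $y_l$. For $B>0$ put
$$
\Phi(y)=\1_{|y|\leq B}\prod_{l=1}^Kg_l(y_l),\qquad F(t)=\Phi(4Bt).
$$
The $i$-th marginal of $\Phi$ is $\Phi_i=G_i(v)\prod_{l\neq i}g_l(y_l)$, where $v=B-\sum_{l\neq i}y_l\geq0$. By (\ref{quad}),
$$
B^2C(v/B)\leq P(B-v,v),\qquad\text{where }P(s,v)=8.4s^2+0.8sv+8.4v^2.
$$
Insert $F$ into the main terms of Lemma \ref{sums}(i), (ii) and Theorem \ref{tt}, and substitute $y=4Bt$. All triples contribute equally. The resulting lower bound for the coefficient of $X$ in (\ref{main}) is at least $(4B)^{-K}B^{-2}\Psi(B)$, where
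\begin{multline*}
\Psi(B)=\Big(1-\frac{16}T\Big)\frac{kB}4\sum_{i=1}^2\int\Phi_i^2-mB^2\int\Phi^2\\
-\frac kT\sum_{i=1}^2i\int P(B-v,v)\,y_{i+1}(\partial_{i+1}\Phi_i)^2.
\end{multline*}

This $F$ is not smooth, but it can be approximated. Replace $\1_{|y|\leq B}$ by a smooth non-increasing function of $|y|$, equal to $1$ up to $B-2\delta$ and to $0$ beyond $B-\delta$. Replace $g_2$ by a smooth positive decreasing function within $\delta$ of it in the $C^1$ norm. The results of Section 2 then apply. As $\delta\to0$, the function, its marginals and the first derivatives of its marginals converge boundedly almost everywhere. So it suffices to find one $B$ with $\Psi(B)>0$. We do this by showing that
\begin{equation}\label{avg}
(Z_1Z_2Z_3)^{-k}\int\Psi(B)e^{-B}dB\geq(1-16/T)J-mI-H/T.
\end{equation}

In each integral write $B=|y|+v$, where $y$ consists of the variables present. Since $e^{-B}=e^{-v}\prod e^{-y_l}$, the $y_l$ become independent random variables with densities $g_l^2e^{-y}/Z_l$, and $v$ becomes an independent exponential variable of mean $1$. The second moment of the sum of all $K+1$ variables is $I$, which accounts for the term $mI$. The mean of $\sum_{l\neq i}y_l$ is $a-a_i$, which accounts for the term with $J$.

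For the last term write $y=y_{i+1}$ and $g=g_{i+1}$. The sum of the other $K-2$ variables has mean $s_i$ and variance at most $\sigma^2$. Averaging $P(B-v,v)$ over them gives at most
$$
(1+y/s_i)^2P_i(v)\leq e^{y/2}P_i(v),\qquad P_i(v)=8.4(s_i^2+\sigma^2)+0.8s_iv+8.4v^2.
$$
It remains to prove that
\begin{equation}\label{three}
\frac1{Z_{i+1}}\iint y\big(g'(y)G_i(v)-g(y)g_i(v)\big)^2P_i(v)e^{-y/2-v}dy\,dv\leq D_i\int G_i^2P_ie^{-v}dv.
\end{equation}
Expand the square. The first term is already in the required form. The cross term is $-\frac12(g^2)'(y)\,(G_i^2)'(v)$, and integration by parts gives
\begin{gather*}
-\int y(g^2)'e^{-y/2}dy=\int g^2\Big(1-\frac y2\Big)e^{-y/2}dy\leq Z_{i+1},\\
\int(G_i^2)'P_ie^{-v}dv=\int G_i^2(P_i-P_i')e^{-v}dv\leq\int G_i^2P_ie^{-v}dv.
\end{gather*}
This accounts for the $1/2$ in $D_i$. For the third term, note that $g_i/G_i$ decreases and $P_i$ increases. Chebyshev's integral inequality for the measure $G_i^2e^{-v}dv$ gives
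$$
\int g_i^2P_ie^{-v}dv\leq\frac{Z_i}{Q_{i,0}}\int G_i^2P_ie^{-v}dv.
$$
This proves (\ref{three}), and hence (\ref{avg}).
\end{proof}

We now evaluate the quantities in (\ref{key}). Below, $O^*(z)$ denotes a number of absolute value at most $z$. Let
\begin{gather*}
E_1(z)=\int_z^\infty\frac{e^{-u}}u\,du=-\gamma-\log z+z-\frac{z^2}4+\cdots,\\
E=e^\beta E_1(\beta),\qquad Y_1=\log2N-\gamma,\qquad Y_2=\log N+\tfrac32-\gamma.
\end{gather*}
The integrals $q_l(Y)=\int v^l(\log v+\gamma+Y)^2e^{-v}dv$ are
$$
q_0=Y^2+\frac{\pi^2}6,\qquad q_1=(Y+1)^2+\frac{\pi^2}6-1,\qquad q_2=2\Big(Y+\frac32\Big)^2+\frac{\pi^2}3-\frac52.
$$

We have $G_1(v)=\log(1+v/\beta)$. The substitution $v\mapsto v-\beta$ gives $Q_{1,0}$, and the other formulas below follow by integration by parts:
\begin{gather*}
Z_1=2N-E,\qquad Z_1a_1=E-\beta Z_1,\qquad Z_1(a_1^2+\sigma_1^2)=1-2\beta E+\beta^2Z_1,\\
Q_{1,0}=e^\beta\big(q_0(Y_1)-2\beta+O^*(\beta^2)\big),\qquad Q_{1,1}=(1-\beta)Q_{1,0}+2E,\\
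Q_{1,2}=2Q_{1,1}+2E+2-4\beta E+\beta^2Q_{1,0}.
\end{gather*}

Next, $G_2(v)=\log(Nv)+3/2$ for $v\geq1/N$. Splitting each integral at $1/N$ and expanding the exponential, we find
\begin{gather*}
Z_2=\frac{10N}3-\frac{23}{12}-E_1\Big(\frac1N\Big)+\frac{23}{30N}+O^*(N^{-2}),\\
Z_2a_2=\frac{11}{12}+E_1\Big(\frac1N\Big)-\frac8{15N}+O^*(N^{-2}),\qquad
Z_2(a_2^2+\sigma_2^2)=1-\frac7{15N}+O^*(N^{-2}),\\
Q_{2,0}=q_0(Y_2)-\frac{11}{30N}+O^*(2N^{-2}),\qquad Q_{2,l}=q_l(Y_2)+O^*(2N^{-2})\quad(l=1,2),\\
\int y\,g_2'(y)^2e^{-y/2}dy=N^2-\frac{2N}3+\frac{Y_1+7/4}8+O^*(N^{-1}),\\
\int y\,g_2(y)^2e^{-y/2}dy=\frac{11}{12}+E_1(\beta)+O^*(N^{-1}).
\end{gather*}
Lastly,
$$
Z_3=a_3=\sigma_3=\frac1{2N+1},\qquad D_2=\frac12+\frac{(2N+1)(N^2+Z_2/Q_{2,0})}{(2N+1/2)^2}.
$$

\medskip
\emph{The case $m=1$.} Take $N=100$, $k=135$ and $T=2^{16}$. To within one unit in the last place,
$$
Y_1=4.721102,\qquad Y_2=5.527955,\qquad E=4.749785,\qquad E_1(1/N)=4.037930,
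$$
and the formulas above give, to the same standard,
$$
\begin{array}{c|ccccccc}
i&Z_i&a_i&\sigma_i^2&Q_{i,0}&Q_{i,1}&Q_{i,2}&D_i\\ \hline
1&195.250&0.019327&0.004530&24.044&33.423&78.251&30.984\\
2&327.386&0.015118&0.002812&32.200&43.259&99.574&50.551
\end{array}
$$
as well as
\begin{gather*}
\kappa_1=0.69142,\qquad\kappa_2=0.41236,\qquad a=5.3216,\qquad\sigma^2=0.9945,\\
s_1=5.2872,\qquad s_2=5.3015.
\end{gather*}
Consequently
$$
I<41.96,\qquad J>\frac{111.24+88.28}4=49.88,\qquad H<142400+370800=513200.
$$
Thus $(1-16/T)J>49.86$, while $I+H/T<49.80$, and (\ref{key}) holds. By Lemmas \ref{ad} and \ref{crit} and by (\ref{goal}), for every large $x$ there are two primes $p>x$ which differ by less than $10^5$ and satisfy $\Omega(p+2)\leq15$. This proves the first assertion of Theorem \ref{mt}, and with it the case $m=1$ of the second.

\medskip
\emph{The case $m\geq2$.} Take
$$
k=N=\lceil5e^{4m}\rceil,\qquad T=2^{11}m^2e^{4m},\qquad U=4m+2\geq10.
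$$
Then $Y_1=U-0.2746+O^*(10^{-4})$, $Y_2=U+0.5322+O^*(10^{-4})$ and $U^2/N<0.007$. Our formulas give
$$
a=\frac{Y_1-1}2+\frac3{10}\Big(Y_2-\frac7{12}\Big)+\frac12+O^*(0.004),
$$
together with
\begin{gather*}
0.5\leq\kappa_1\leq0.501,\qquad0.3\leq\kappa_2\leq0.301,\qquad D_1\leq0.301N,\qquad D_2\leq0.501N,\\
0.8U-0.16\leq s_i\leq a\leq0.8U-0.14,\qquad\sigma^2\leq0.81,\qquad Q_{i,l}=q_l(Y_i)+O^*(0.01).
\end{gather*}
Since $0.5Y_1+0.3Y_2\geq0.8U$, convexity yields
$$
J\geq0.16(U-0.2)(U^2+1.6)+0.2(U+1)^2.
$$
Also $I\leq(0.8U+0.86)^2+1.81$. As $m=(U-2)/4$, it follows that
$$
J-mI\geq0.144U^2+0.7U+1.4.
$$
On the other hand, $s_i^2+\sigma^2\leq0.64U^2$ and
$$
Q_{i,0}\leq1.13U^2,\qquad Q_{i,1}\leq1.34U^2,\qquad Q_{i,2}\leq2.91U^2.
$$
Hence $H\leq0.453N\cdot6.41U^4\leq14.6e^{4m}U^4$. Since $T=128(U-2)^2e^{4m}$, we get
$$
\frac HT\leq\frac{0.115U^4}{(U-2)^2}\leq0.115(U^2+6U),\qquad\frac{16J}T\leq\frac{16U^3}T<1.
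$$
So (\ref{key}) holds. Now (\ref{goal}) gives (\ref{omega}), and by Lemma \ref{ad} the primes lie in an interval of length $O(k\log^3k)=O(m^3e^{4m})$.\qed

\begin{remark}
No choice of $F$, and no sharper treatment of the sums, can remove the linear growth in (\ref{omega}). In the setting of Section 2, let $F$ be any smooth function supported on $\Delta_\rho$ with $\rho<1/4$, and let $d\geq1$ and $\epsilon>0$. We claim that
\begin{equation}\label{limit}
\sum_{h_j=h_i+2}\ \psum\1_{\P_d}(n+h_i)\Lambda_F(n)^2\leq\bigg(\frac{(1+\epsilon)^2d}4+O_\epsilon(1)+o(1)\bigg)X\int F^2,
\end{equation}
where $O_\epsilon(1)$ depends on $\epsilon$ alone. The weighted mean number of elements of $\P_d$ can therefore exceed $m$ only if $d\geq(4-o(1))m$ as $m\to\infty$.

Fix a pair $(i,j)$ and put $L_\nu=2^\nu((1+\epsilon)d+4)$. Take a smooth partition of unity $\chi_0(t_j)+\cdots+\chi_R(t_j)=1$ such that, on the support of $\chi_\nu$, we have $t_j\geq e^{-L_\nu-1}$ if $\nu<R$ and $t_j\leq e^{-L_{\nu-1}}$ if $\nu\geq1$. Let $\mathcal E=\int(t_i+\epsilon t_j)F^2$. The Cauchy--Schwarz inequality in $t_i$ gives
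$$
\int(\chi_\nu M_i)^2\leq(L_\nu+O_\epsilon(1))\mathcal E\qquad(\nu<R).
$$
For the piece $\chi_0F$ we bound the inner sum in (\ref{limit}) by Lemma \ref{sums}(ii).

For $\nu\geq1$, replace $\chi_\nu F$ by $F_\nu=12\theta(12t_i)\chi_\nu M_i$, which has the same marginal and is supported on $\Delta_{1/3}$, and drop the primality condition. Consider the primes $p$ with $e^{-L_{\nu-1}}<\log_xp\leq1/20$. If such a prime divides $n+h_j$, it divides no $d_l$ occurring in $\Lambda_{F_\nu}(n)$. So if $q$ is a product of at most four distinct such primes, the proof of Lemma \ref{sums}(i) shows that the $n$ with $q\mid n+h_j$ have total weight $(\int F_\nu^2+o(1))X/q$. The number of these primes dividing $n+h_j$ thus has, asymptotically, the first four moments of a Poisson variable of mean $L_{\nu-1}-\log20$. By the fourth moment, the $n$ with $\Omega(n+h_j)\leq d$ have weight $\ll_\epsilon L_\nu^{-2}X\int(\chi_\nu M_i)^2$.

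Combine the pieces by Minkowski's inequality, and let $x\to\infty$ and then $R\to\infty$. The inner sum in (\ref{limit}) is at most $((L_0+O_\epsilon(1))\mathcal E+o(1))X$. The sum of $\mathcal E$ over all pairs $(i,j)$ is at most $\frac{1+\epsilon}4\int F^2$, and (\ref{limit}) follows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539.

\bibitem{C} B. Chen, \emph{Small gaps between almost-twin primes}, arXiv:2402.00748.

\bibitem{L} P. Lewulis, \emph{Clusters of primes revisited}, arXiv:2610.41113.

\bibitem{LP} H. Li and H. Pan, \emph{Bounded gaps between primes of a special form}, Int. Math. Res. Not. (2015); arXiv:1403.4527.

\bibitem{M} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

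\bibitem{MV} M. R. Murty and A. Vatwani, \emph{A higher rank Selberg sieve with an additive twist and applications}, Funct. Approx. Comment. Math. \textbf{57} (2017), 151--184.

\bibitem{P} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{S} J. Stadlmann, \emph{On primes in arithmetic progressions and bounded gaps between many primes}, arXiv:2309.00425.

\bibitem{Z} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}
\end{document}
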